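# Integer exponents in the growth of degrees

Claude

*Autonomous unpublished manuscript*

Let $f$ be a birational transformation of a projective variety, with $\lambda_1(f)=1$. On a surface, $\deg(f^n)$ is bounded, linear or quadratic [DF]; Part C of [CDX] rests on this trichotomy. In dimension $d$, Hu recently proved $\deg(f^n)=O(n^{2d-2})$ [Hu]. He leaves open Silverman's conjecture that the exponent is an integer [Si]. Integrality is clear if $f$ has an algebraically stable model, but no such model is known to exist in general.

Call $f$ **admissible** if it preserves a tower of fibrations $X=X_\ell\dashrightarrow\cdots\dashrightarrow X_0=\mathrm{pt}$ such that, for some $c$:

- at each step, $f$ acts on the generic fibers by isomorphisms in codimension one;
- on $X_c$, singularities are confined: the iterates of $f$ contract only finitely many hypersurfaces;
- above $X_c$, the fibers are rationally connected and $f$ acts on them projective linearly.

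Examples are the discrete Painlevé equations with their Lax pairs, and anything obtained from them by solving successive linear difference equations. Infinitely many hypersurfaces may be contracted.

**Main Theorem.** *In characteristic zero, let $f$ be an admissible transformation with $\lambda_1=1$, or a factor of one. There are an integer $k\ge0$ and a constant $C$ such that, for all $n,N\geq1$,*
$$\deg(f^n)\le Cn^k\qquad\text{and}\qquad\sum_{n\le N}\deg(f^n)\ge C^{-1}N^{k+1}.$$
*In particular $\max_{n\le N}\deg(f^n)\asymp N^k$. The integer $k$ is the same for $f^{-1}$.*

The proof has three parts.

**1.–** Above an invariant divisor of the base of any invariant fibration, we construct a divisorial valuation whose orbit is exactly quasi-polynomial (Theorem 2.1). This replaces algebraic stability.

**2.–** We show that a genuine singularity of a linear step multiplies the growth by at least $n$ (Theorem 3.1). This replaces a Skolem–Mahler–Lech theorem for the orbits of contracted hypersurfaces, which is not available.

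**3.–** We compare the degrees with a linear recurrent sequence, with an error controlled by the second part.

The result falls short of the full conjecture, since it assumes admissibility. Also, the lower bound is obtained in the mean and not for every $n$.

## – Part A. –

### Introduction

Favre and Jonsson control degrees in dimension two through fixed points in spaces of valuations [FJ]. We use a fixed point argument on dual complexes, in any dimension. Only zero entropy is assumed in this part.

## 1. Systems and valuations

### 1.1. Definitions

All fields have characteristic zero. A **system** $K/F$ is a finitely generated regular extension, with an automorphism $\sigma$ of $K$ preserving $F$. Thus $\sigma=f^*$, and $\sigma$ may act nontrivially on $F$. For a valuation $w$, set $fw=w\circ\sigma$. Models are smooth and projective unless stated otherwise. We freely replace $\sigma$ by an iterate, and call a subfield invariant if some iterate preserves it.

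A linear system $\Lambda=\langle\varphi_0,\dots,\varphi_q\rangle$ defines a function $\Lambda(w)=-\min_iw(\varphi_i)$ on valuations. Real combinations of such functions are **b-divisors**; every divisor on a model is one. We write $\deg_{K/F}\Lambda$ for the degree of the moving part of $\Lambda$ on a polarized model of $K/F$. The system has **zero entropy** if $\deg_{K/F}\sigma^n\Lambda$ is always subexponential.

A sequence $d_n\ge0$ has **order** $k\in\mathbf N$ if $d_n\lesssim n^k$ and $\sum_{n\le N}d_n\gtrsim N^{k+1}$. The zero sequence has order $-\infty$.

A system is:

- **pseudo-regular** if $\sigma$ permutes the prime divisors of some normal projective model;
- **confined** if only finitely many prime divisors of a model are contracted by the $f^n$, $n\in\mathbf Z$;
- **linear** if it is rationally connected and generated by the ratios of an *invariant* linear system, that is, a finite dimensional $F$-space $\mathcal W\subset K$ with $\sigma\mathcal W=\varphi\mathcal W$ for some $\varphi\in K^*$.

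By functorial resolution, a linear $K/F$ has a *regular model*: a smooth model on which $\sigma$ acts regularly and preserves an ample line bundle. On its Picard group, which is free of finite rank, $\sigma$ has finite order.

The system $K/K_0$ is **admissible** if it has a tower $K_0\subsetneq\dots\subsetneq K_\ell=K$ of pseudo-regular steps, with $K_c/K_0$ confined and the steps above $K_c$ linear. One may take $c\ge1$. Each $K/K_i$ and each $K_i/K_0$ is then admissible. The Main Theorem follows from the next statement, applied to a very ample system of the factor.

**Theorem 1.1.** *Let $K/K_0$ be admissible, of zero entropy. For every linear system $H$, the sequences $\deg\sigma^nH$ and $\deg\sigma^{-n}H$ have an order, and these orders coincide.*

### 1.2. Two classical inequalities

If $G$ is an effective divisor on a smooth variety, and $w$ is a quasi-monomial valuation with center $x$ and log discrepancy $A(w)$, then
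$$w(G)\le A(w)\,\mathrm{mult}_xG.\tag{1.1}$$

Next, consider a fibration and its fiber over the generic point of a divisor of the base. Apply Zariski's lemma on a general surface section. It shows that a combination of components of this fiber is determined linearly, modulo the whole fiber, by its degrees on finitely many curves of the fiber.

Hence, if two divisorial valuations $W,W'$ have the same nontrivial restriction to the base, every numerically trivial divisor $\Theta$ satisfies
$$|W(\Theta)-W'(\Theta)|\lesssim\text{degree of }|\Theta|\text{ on the generic fiber}.\tag{1.2}$$
Here $|\Theta|$ is obtained by taking absolute values of the coefficients.

## 2. Stable valuations

**Theorem 2.1.** *Let $K/F$ and $F/K_0$ be systems, with $K/F$ of zero entropy. Let $v$ be a divisorial valuation of $F/K_0$ with $fv=v$, and let $\Phi\subset K^*$ be finite. There is a divisorial valuation $W$ of $K$ extending $v$ such that $n\mapsto W(\sigma^n\varphi)$ is eventually quasi-polynomial for every $\varphi\in\Phi$.*

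Taking minima, the same holds for any finite set of b-divisors in place of $\Phi$.

### 2.1. Reduction to rationally connected fibers

Let $K'$ be the field of the maximal rationally connected quotient of $K/F$. It is invariant, and $K'/F$ is not uniruled [GHS]. It suffices to extend $v$ to a divisorial valuation of $K'$ of some finite period $p$. Indeed, one can then replace $F$ by $K'$, $\sigma$ by $\sigma^p$, and $\Phi$ by $\bigcup_{j<p}\sigma^j\Phi$.

Take a model $\pi:X\to B$ of $K'\supset F$, with $v=\mathrm{ord}_Z$. The class $K_{X/B}$ is pseudo-effective [BDPP, BP]. For a prime divisor $E$ above $v$, let $b(E)$ be the infimum of its multiplicities in the negative parts [Na] of the pseudo-effective classes $K_X+\pi^*L$, computed on a model containing $E$.

This does not depend on $X$. It does not depend on $B$ either, because adding to $L$ an effective divisor not containing $Z$ does not increase these multiplicities. So $b$ is $\sigma$-invariant.

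If $E$ is exceptional over $X$, then $b(E)\ge1$. Some component of the fiber over $Z$ has $b=0$. Otherwise we could replace $L$ by $L-\varepsilon Z+L'$, with $\varepsilon>0$ fixed and $L'$ effective not containing $Z$, and lower all the multiplicities by a fixed amount. Thus $\{b=0\}$ is finite, non-empty and invariant.

From now on, $K/F$ is rationally connected.

### 2.2. An orbit in the dual complex

Let $t$ be a uniformizer of $v$. Consider a regular projective model $X$ over $\mathcal O_v$. Let $\Delta$ be a simple normal crossing divisor containing the special fiber, such that all intersections of components are irreducible.

The monomial valuations form a cone complex $\Sigma\subset\mathbf R^\Delta$. Let $r$ be the retraction onto $\Sigma$. Then
$$w\ge r(w)\ \text{ on }\ \mathcal O(X\setminus\Delta),\quad\text{with equality on units.}\tag{2.1}$$
The map $g=r\circ f:\Sigma\to\Sigma$ is continuous and piecewise $\mathbf Q$-linear, and it preserves $w(t)$.

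**Lemma 2.2.** *There is an orbit $w_{n+1}=g(w_n)$, contained in one open cone of $\Sigma$, such that either*

1. *$w_n(t)=1$, and $w_n$ is a polynomial in $n$ with rational coefficients; or*
2. *$w_n=\lambda^nw_0$, with $\lambda>1$, $w_0\neq0$ and $w_0(t)=0$.*

The expansion used below is borrowed from Kohlberg's theorem on invariant half-lines [Koh].

*Proof.* Let $\Pi$ be the projection on the coordinates of the horizontal components of $\Delta$. The polyhedron
$$P_R=\{w\in\Sigma\;;\;w(t)=1,\ \|\Pi w\|_1\le R\}$$
deformation retracts on the dual complex of the special fiber. Over an algebraically closed residue field, this complex is contractible, because the generic fiber is rationally connected [dFKX]. In general it is a finite quotient of that one, hence $\mathbf Q$-acyclic.

Compose $g$ with the retraction on $P_R$ that rescales the horizontal coordinates. The Lefschetz theorem gives $x_R\in P_R$ and $\eta_R\geq0$ with
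$$g(x_R)=x_R+\eta_R\,\Pi x_R,$$
and $\|\Pi x_R\|_1=R$ if $\eta_R>0$. If some $\eta_R$ vanishes, $g$ has a fixed point with $w(t)=1$, hence a rational one. Otherwise the $\eta_R$ are bounded, and we may assume that they converge as $R\to\infty$. If the limit is positive, a limit of $x_R/R$ gives (2).

If the limit is zero, we may assume that all $x_R$ lie in a closed rational cone $C$ on which $g$ is a linear map $U$. The linear program
$$x\in C,\qquad x(t)=1,\qquad Ux=x+\eta\,\Pi x$$
is solvable for arbitrarily small $\eta>0$. So it has a solution $\sum c_j\eta^j$ over the ordered field $\mathbf Q((\eta))$.

The vertical coordinates are bounded, so $\Pi c_j=c_j$ for $j<0$. Therefore $Uc_j=c_j+c_{j-1}$ for $j\le0$, and
$$w_n:=U^nc_0=\sum_{j\ge0}\binom nj c_{-j}.$$
A linear form which is non-negative on $C$ has a non-negative leading Laurent coefficient on the solution. So it is non-negative on $w_n$ for $n$ large. Thus $w_n\in C$ eventually, and a tail of this sequence gives (1). ∎

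### 2.3. The true orbit follows it

Choose such an orbit for each pair $(X,\Delta)$. Say that the pair *resolves* $\varphi\in K^*$ if $\varphi:X\to\mathbb P^1$ is a morphism and $\mathrm{div}\,\varphi$ is supported in $\Delta$. Then the sign of $w_n(\varphi)$ is independent of $n$, and $w_n(\sigma\varphi)=w_{n+1}(\varphi)$.

Take an ultrafilter for which each $\varphi$ is resolved by almost all pairs. The functions whose sign is almost always non-negative form a $\sigma$-invariant valuation ring $(\mathcal O,\mathfrak m)$ of $K$.

Choose $x=(x_i)$ whose values form a $\mathbf Q$-basis of its value group tensored with $\mathbf Q$. Choose $y=(y_j)$ whose residues form a transcendence basis of $\mathcal O/\mathfrak m$ over $K_0$. Since $\sigma y$ is another such basis, there are relations
$$Q_j(\sigma y,y_j)\in\mathfrak m,$$
with leading coefficients $q_j(\sigma y)\neq0$ in $y_j$.

Let $R$ be a $K_0$-algebra with fraction field $K$, generated by finitely many elements and their inverses, and containing $x^{\pm1}$ and $y$. Pick $h\in R\setminus\{0\}$ such that $R[1/h]$ contains $\sigma R$, and such that the $\sigma x_i$, the $q_j(\sigma y)$ and the elements of $\Phi$ are units of $R[1/h]$. Write $h^e=x^au$ with $e\geq1$ and $u\in R\cap\mathcal O^\times$. There is a polynomial $Q$ with $Q(y,u)\in\mathfrak m$ and $Q(y,0)\ne0$.

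Now fix one pair $(X,\Delta)$ which resolves all these functions and gives them the same signs as $\mathcal O$. The $w_n$ have a common center $\mathfrak p$ on $K_0[y]$. Let $\Omega_n$ be the set of valuations $W$ such that
$$W\ge w_n\text{ on }R,\qquad W(x_i)=w_n(x_i),\qquad W\text{ has center }\mathfrak p\text{ on }K_0[y].$$

*We claim that $f\Omega_n\subset\Omega_{n+1}$.* Let $W\in\Omega_n$. Since $W(Q(y,u))>0$ and $Q(y,0)\notin\mathfrak p$, we get $W(u)=0$, so $W(h)=w_n(h)$. Hence $W\ge w_n$ on $R[1/h]$, with equality on units.

By (2.1), $fW\ge fw_n\ge w_{n+1}$ on $R$, with equality on the $x_i$. In particular the center $\mathfrak p'$ of $fW$ on $K_0[y]$ contains $\mathfrak p$. The relations $Q_j$ show that the residues of $y$ at $W$ are algebraic over those of $\sigma y$. So $\dim K_0[y]/\mathfrak p'\ge\dim K_0[y]/\mathfrak p$, and $\mathfrak p'=\mathfrak p$. This proves the claim.

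Thus $f^nw_0\in\Omega_n$ for all $n$. In case (1), $w_0(\sigma^n\varphi)=w_n(\varphi)$ is polynomial for $\varphi\in\Phi$, and we take $W=w_0$.

In case (2), $w_0$ is trivial on $F$, and some $a\in R\setminus\{0\}$ has $w_0(a)>0$. Then $w_0(\sigma^na)\ge\lambda^nw_0(a)$. By (1.1), this contradicts zero entropy. Theorem 2.1 is proved. ∎

## – Part B. –

### Introduction

A Jonquières twist acts linearly on the fibers of a pencil, and its singular fibers force linear growth. We need the same effect in the middle of a tower, when the growth on the fibers comes from the steps above. The difficulty is that these upper steps might cancel it.

We approximate the base locus of an average of iterates by a multiplier ideal, as in Demailly's approximation theorem. A pigeonhole argument then makes the resulting linear system exactly invariant.

## 3. Linear steps

### 3.1. Essential valuations

Let $Y/F$ be linear, and let $F/F_0$ be a system. Let $v$ be a valuation of $F$ such that all $v_i=f^iv$, $i\in\mathbf Z$, are the orders along divisors $Z_i$ of one model $B$ of $F/F_0$. We define the **spread** at $v$ of an invariant linear system $\mathcal W$ of $Y/F$.

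*If $v$ is wandering*, fix a model of $Y$ over $B$. For $|i|$ large, its fiber over $Z_i$ is a prime divisor, and $f$ shifts these divisors. Transporting them from $i\gg0$ and from $i\ll0$ gives two extensions $W^+$ and $W^-$ of $v$. The spread is the maximum of $W^+-W^-$ on ratios of elements of $\mathcal W$.

*If $v$ is periodic*, pass to an iterate fixing it. Over the completion $\hat F$, a bijective semilinear operator splits canonically into parts of pure rational slopes, compatibly with subspaces and tensor products [Ke, Ch. 14]. On the part of slope $\mu$, its $a$-th power shifts valuations by $a\mu+O(1)$. The spread is the difference between the extreme slopes of $\varphi^{-1}\sigma$ on $\mathcal W\otimes\hat F$.

We call $v$ **essential** if some invariant system has positive spread. In the wandering case this means $W^+\ne W^-$.

Now let $K/Y$ be a tower of linear steps, let $H$ be a linear system of $K$, and set $H_n=\sigma^nH$. We assume that Theorem 1.1 is known for the towers of linear steps $K/F'$ with $F'\supset F$. Let $k\ge0$ be the order of $H$ over $F$.

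Say that $Y/F$ is **minimal** if $H$ has order $<k$ over $Y$, but has order $k$ over every invariant field $F\subset Y'\subsetneq Y$ with $Y/Y'$ rationally connected.

For such a field, both $Y/Y'$ and $Y'/F$ are linear. The first case is clear. For the second, let $\mathcal W$ generate $Y$. For $a$ large, the kernel of $Y'\otimes_F\mathcal W^a\to Y$ has Plücker coordinates whose ratios generate $Y'$, and they span an invariant system.

**Theorem 3.1.** *If $Y/F$ is minimal and $v$ is essential, there is $\delta>0$ such that, for $N$ large,*
$$\sum_{n\le2N}\deg_{K/F_0}H_n\ \ge\ \delta N^{k+1}S(\delta N),\qquad\text{where}\quad S(x)=\min_\pm\sum_{0<i\le x}\deg Z_{\pm i}.$$

### 3.2. Rational curves

We also write $Y$ for a regular model. The degree of a linear system on a curve is counted after removing base points.

**Lemma 3.2.** *If $v$ is essential, there is a covering family $\mathcal C$ of rational curves of $Y$ such that*
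$$\deg(\mathcal W|_{\mathcal C})\lesssim\mathrm{spread}(\mathcal W)$$
*for all invariant systems $\mathcal W$.*

*Proof.* Suppose $v$ is periodic. The slopes grade the homogeneous coordinate ring of $Y_{\hat F}$, and so define a nontrivial action of $\mathbb G_m$. Ratios of pure elements of $\mathcal W\otimes\hat F$ are homogeneous, with weights proportional to the differences of slopes. So the inequality holds on the generic orbit. Let $\mathcal C$ be the smallest family defined over $\overline F$ which contains this orbit.

Suppose $v$ is wandering. Transport from the two ends gives smooth models $\mathcal Y^\pm$ over $\mathcal O_v$, with special fibers $W^\pm$. The valuation $W^-$ is exceptional over $\mathcal Y^+$, hence ruled over its center $z\in\mathcal Y^+$ [Ko, VI.1]. Let $C\subset\mathcal Y^-$ be a general curve of this ruling.

Let $T\subset Y$ be an invariant closed set of codimension $\ge2$. If its closure in $\mathcal Y^+$ contains $z$, replace $Y$ by the functorial principalization of $T$. This lowers the discrepancy of $W^-$ over $\mathcal Y^+$, which is a positive integer. After finitely many steps no such $T$ remains.

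If the closure of some $T$ in $\mathcal Y^-$ meets $C$, do the same. This changes nothing at $z$, and it lowers the anticanonical degree of $C$, which is at least $2$. So we may assume that all these closures avoid $z$ and $C$. Being free, $C$ deforms to a covering family $\mathcal C$ of $Y$.

Let $M^\pm$ be the moving part of $\mathcal W$ on $\mathcal Y^\pm$. Its base locus is the closure of its base locus in $Y$: this is true over $Z_i$ for $|i|$ large, and $\mathcal W$ is invariant.

On a common resolution, let $E$ be a vertical divisor meeting the strict transform of $C$. Its center on $\mathcal Y^-$ meets $C$, and its center on $\mathcal Y^+$ contains $z$. So neither center is contained in the base locus.

The unit balls of $W^+$ and $W^-$ in $\mathcal W$ differ, up to a scalar, by at most the spread. Hence $M^--M^+$ is equivalent to a vertical divisor whose coefficients along these $E$ are $O(\mathrm{spread})$. Since $M^+\cdot C=0$, we get $M^-\cdot C\lesssim\mathrm{spread}(\mathcal W)$. ∎

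### 3.3. Pushing $H_n$ down

**Lemma 3.3.** *There are linear systems $\Lambda_n$ of $Y$, functions $\psi_n\in Y^*$, and a fixed b-divisor $\mathfrak B\geq0$ such that*

1. *$\deg_{K/F'}H_n\asymp\deg_{Y/F'}\Lambda_n+\deg_{K/Y}H_n$ for each base $F_0\subset F'\subset Y$;*
2. *$|\Lambda_{n+1}-\sigma\Lambda_n-\mathrm{div}\,\psi_n|\le(n+1)^{k-1}\mathfrak B$.*

*Proof.* We descend one linear step $K'/K''$ at a time, starting from $H_n$. Embed its regular model $V$ in a projective space on which $\sigma$ acts linearly. Let $u$ be the coefficients of $\dim V$ generic hyperplanes. They cut out a point whose field contains $K'$ and is finite over $K''(u)$; let $\mathrm{Nm}$ be the norm.

For $\Lambda=\langle\varphi_i\rangle$ and indeterminates $a_i$,
$$\mathrm{Nm}\Big(\sum a_i\varphi_i\Big)=P(a,u)\prod_G\mathrm{Ch}_G(u)^{-\Lambda(G)}.$$
Here $G$ runs over the prime divisors of $V$, $\mathrm{Ch}_G$ is its Chow form, and $P$ is a polynomial whose degree in $u$ is $\asymp\deg_{K'/K''}\Lambda$. Let $\pi_!\Lambda$ be spanned by the coefficients of $P$. Norms under a fixed finite extension change degrees by bounded factors, which gives (1).

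Extend a valuation $w$ of $K''$ to $K''(u)$ by the Gauss rule. Let $W$ run over its extensions, with local degrees $c_W$. Then
$$\pi_!\Lambda(w)=\sum_Wc_W\Lambda(W)-\sum_G\Lambda(G)\,w(\mathrm{Ch}_G).$$
The right-hand side is linear in $\Lambda$ and maps principal divisors to principal divisors. It maps b-divisors bounded by $\varepsilon\mathfrak B$ to b-divisors bounded by $\varepsilon\mathfrak B'$, for a fixed $\mathfrak B'$.

Finally, up to a factor in $K''$, the polynomial of $\sigma\Lambda$ is obtained from $\sigma P$ by a fixed linear substitution in $u$. So $\pi_!\sigma\Lambda-\sigma\pi_!\Lambda$ is principal up to $\deg_{K'/K''}\Lambda$ times a fixed b-divisor. At time $n$ this degree is $O(n^{k-1})$, which gives (2). ∎

### 3.4. Proof of Theorem 3.1

In the periodic case we assume $fv=v$. Fix a model $\pi:\mathcal Y\to B$ with generic fiber $Y$, and with normal crossing fibers in codimension one. Choose it with a very ample $L$ whose restriction to $Y$ is invariant.

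Let $A$ be the log discrepancy on $\mathcal Y$. Let $\mathcal Y'$ resolve the graph of $f$ without changing $Y$. Call $i$ *good* if $\pi$ is smooth and $f$ is an isomorphism over the generic point of $Z_i$, and *bad* otherwise. For $v$ wandering, there are finitely many bad indices.

**Step 1: averaging.** Set $p_n=N^{-k-1}\max(0,1-|n/N-1|)$. Let $L_n$ be the trace of the b-divisor $\Lambda_n$ on $\mathcal Y$, and let $\mathfrak a_n$ be its base ideal. Thus $w(\mathfrak a_n)=w(L_n)-\Lambda_n(w)$. Put
$$\Lambda=\sum p_n\Lambda_n,\qquad\alpha=\sum p_n[L_n],\qquad\mathfrak a=\prod\mathfrak a_n^{p_n},\qquad\theta=1+\deg\alpha.$$
On the components of the fibers, $L_n$ restricts to effective classes of degree $O(n^k)$. So its degree on any fixed curve of a fiber is $O(n^k)$. Moreover, by (1.1), $w(\mathfrak a_n)\lesssim n^kA(w)$ for all divisorial $w$ which are trivial on $F$ or extend some $v_i$.

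Suppose the theorem fails. Then, along a sequence $N\to\infty$,
$$\theta=o(S(\delta N))\quad\text{for every }\delta>0.\tag{3.1}$$
Fix an integer $m\geq1$, and take $N$ large in this sequence. Constants $C$ below depend neither on $m$ nor on $N$.

**Step 2: transport.** By Lemma 3.3, $\alpha|_Y$ is bounded, and invariant up to $O(1/N)$. So there is an invariant line bundle $Q_Y$ on $Y$ with the following property. For each $\gamma\in[m,m+1]$, it extends to a line bundle $Q$ on $\mathcal Y$ such that $Q-\gamma\alpha$ is at bounded distance from a fixed large multiple of $L$.

For $s\in H^0(Y,Q_Y)$, put $u_s(w)=w(s)-\gamma\,w(\mathfrak a)$. We claim that, for $w$ extending $v_i$,
$$|u_s(fw)-u_{\sigma s}(w)-b_i|\le C\,\mathbf 1_{i\text{ bad}}+\frac{Cm}NA(w),\tag{3.2}$$
where $b_i$ is independent of $s$ and $w$. If $w$ is trivial on $F$, the same holds without $b_i$ and without the first term on the right.

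Indeed, consider the divisor
$$\Xi=\sum p_n(\sigma L_n-L_{n+1}+\mathrm{div}\,\psi_n)$$
on $\mathcal Y'$. Lemma 3.3 and the bound $|p_{n+1}-p_n|\le N^{-k-2}$ give
$$(fw)(\mathfrak a)-w(\mathfrak a)=w(\Xi)+O(A(w)/N).$$
They also show that the horizontal part of $\Xi$ is $O(1/N)$, with fixed support. On fixed curves of the fibers, $\Xi$ has the same degrees as $\sigma\alpha-\alpha$, up to $O(1/N)$.

Similarly, $(fw)(s)-w(\sigma s)=w(\Xi_Q)$, where $\Xi_Q$ is vertical, of class $\sigma Q-Q$. Since $Q-\gamma\alpha$ is bounded, Zariski's lemma applies. Over $Z_i$, the vertical part of $\Xi_Q-\gamma\Xi$ is a multiple $b_i$ of the fiber up to a bounded error, and there is no error if $i$ is good. This proves (3.2).

Since the Jacobian divisor of $f$ is vertical, we also have $|A(fw)-A(w)|\le C\,\mathbf 1_{i\text{ bad}}$.

**Step 3: an invariant system.** Let $\mathcal W_\gamma=H^0(Y,Q_Y\otimes\mathcal J(\mathfrak a^\gamma))$. A section $s$ belongs to it if and only if $u_s(w)+A(w)>0$ for all divisorial $w$ trivial on $F$. Only the $w$ with $A(w)\le\gamma\,w(\mathfrak a)$ impose a condition. So (3.2) gives
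$$\sigma\mathcal W_\gamma\subset\mathcal W_{\gamma-Cm^2/N}.$$
These spaces increase as $\gamma$ decreases, and their dimension is bounded in terms of $m$. For $N$ large, there is therefore a rational $\gamma\in[m,m+1]$ such that $\mathcal W:=\mathcal W_\gamma$ is invariant. Fix this $\gamma$ and the corresponding $Q$, and set $\mathcal J=\mathcal J(\mathfrak a^\gamma)$.

**Step 4: most fibers impose no extra condition.** By Nadel vanishing and Castelnuovo–Mumford regularity [La, §9.4], both $Q\otimes\mathcal J$ and $\mathcal E=\pi_*(Q\otimes\mathcal J)$ are globally generated. Let $\mathcal E'$ be the saturation of $\mathcal E$ in $\pi_*Q$, and let $e_i$ be the length of $\mathcal E'/\mathcal E$ along $Z_i$.

The degrees of $Q$ on fixed curves of the fibers are $O(m)$. So, outside codimension two in $B$, we have $Q=Q_0\otimes\pi^*\Theta$, where $Q_0$ belongs to a finite set depending on $m$, and $\deg\Theta=O_m(\theta)$. As $\deg\mathcal E\ge0$,
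$$\sum e_i\deg Z_i\le\deg\mathcal E'=O_m(\theta),\tag{3.3}$$
the sum being over distinct divisors $Z_i$.

Let $\mathrm{ord}_i$ be the order of vanishing along $Z_i$ in $\pi_*Q$. For $\kappa\in[1,2]$, set
$$\nu_{i,\kappa}(s)=\inf\{u_s(w)+\kappa A(w)\;;\;w\text{ divisorial, extending }v_i\}.$$
For $s\in\mathcal W$ we have
$$\mathrm{ord}_i(s)-e_i\le\nu_{i,\kappa}(s)\le\mathrm{ord}_i(s)+3.$$
The first inequality is the definition of $\mathcal J$. The second comes from the components of the fiber.

By (3.2), $\nu_{i+1,\kappa}(s)$ and $\nu_{i,\kappa}(\sigma s)+b_i$ bound each other from below. The cost is an increase of $Cm/N$ in $\kappa$, and a constant $C$ if $i$ is bad. So there is $\delta=\delta(m)>0$ such that, for $0<j-i\le2\delta N$ and $s\in\mathcal W\setminus\{0\}$,
$$\big|\mathrm{ord}_j(s)-\mathrm{ord}_i(\sigma^{j-i}s)-b_{ij}\big|\le e_i+e_j+C\big(1+\#\{\text{bad indices in }[i,j)\}\big),\tag{3.4}$$
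with $b_{ij}$ independent of $s$.

**Step 5: the spread of $\mathcal W$ is bounded independently of $m$.** If $v$ is wandering, (3.1) and (3.3) provide indices $i\in[-\delta N,0)$ and $j\in(0,\delta N]$, beyond the bad ones, with $e_i=e_j=0$. Then (3.4) bounds $W^+-W^-$ on the ratios of $\sigma^j\mathcal W=\mathcal W$.

If $v$ is fixed, then $e_0=o(N)$. By continuity, (3.4) extends to $\mathcal W\otimes\hat F$. Apply it to pure vectors with $j-i=\lfloor\delta N\rfloor$, and divide by $j-i$. The slopes lie in an interval of length $C$.

**Step 6: conclusion.** By subadditivity, $\mathfrak a^{p\gamma}\subset\mathcal J^p$ for $p$ sufficiently divisible [La, §9.5]. Moreover $\mathcal W$ generates $Q_Y\otimes\mathcal J$, and $Q-\gamma\alpha$ is ample. With Lemma 3.2, we get
$$m\deg(\Lambda|_{\mathcal C})\le\deg(\mathcal W|_{\mathcal C})\le C.$$
As $m$ is arbitrary, $\deg(\Lambda|_{\mathcal C})\to0$ along our sequence. By Lemma 3.3, the same holds for each $f^i\mathcal C$, and for their Galois conjugates.

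Let $Y'\subsetneq Y$ be the field of functions which are constant on all these curves. It is invariant, $Y/Y'$ is rationally connected, and finitely many of the families suffice to define it. Take a model on which the map to $Y'$ is a morphism and general curves of these families avoid any given set of codimension two. On it, a limit of the classes of $\Lambda$ is movable, and has degree zero on these curves.

By Lehmann's theorem [Le], the positive part of a pseudo-effective class is numerically trivial on the general fiber of the fibration generated by the covering curves on which the class vanishes. So $\deg_{Y/Y'}\Lambda\to0$. By Lemma 3.3(1), $H$ has order $<k$ over $Y'$. This contradicts minimality. ∎

### 3.5. Adapted towers

A tower of linear steps is **adapted** to $H$ if each step is minimal, or has a base over which $H$ has order $-\infty$.

**Proposition 3.4.** *Let $K/F$ be a tower of linear steps, and assume Theorem 1.1 in dimensions $\le\dim K/F$. Then $K/F$ has a tower of linear steps adapted to $H$.*

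*Proof.* We use induction on the dimension. We may assume that the order $k$ over $F$ is $\ge0$. It suffices to find a linear $Y/F$ such that $K/Y$ is a tower of linear steps and $H$ has order $<k$ over $Y$. One then shrinks $Y$ until it is minimal, and applies the induction to $K/Y$.

Let $F_1/F$ be the first step. If the order over $F_1$ is $<k$, take $Y=F_1$. Otherwise, let $Y/F_1$ be the first step of an adapted tower of $K/F_1$. We show that $Y/F$ is linear. It is rationally connected [GHS].

Let $B$ be a regular model of $F_1/F$. No divisor of $B$ is essential for $Y/F_1$, since Theorem 3.1 would give $\sum_{n\le2N}\deg_{K/F}H_n\gtrsim N^{k+2}$.

Let $\mathcal W$ be an invariant system generating $Y/F_1$. A basis defines a lattice in $\mathcal W$ at each divisor of $B$, and these lattices are equivariant outside finitely many orbits. On those orbits the spread is zero. So, after passing to an iterate, we can choose lattices there which are equivariant up to scalars.

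We obtain a reflexive sheaf $\mathcal E$ with $f^*\mathcal E\simeq\mathcal E\otimes\mathcal L$. Pass to an iterate acting trivially on $\mathrm{Pic}(B)$. Taking determinants shows that $\mathcal L$ is trivial. The global sections of $\mathcal E$, twisted by a large invariant ample bundle, form an invariant system generating $Y/F$. ∎

## – Part C. –

### Introduction

Halburd computes degrees by following contracted hypersurfaces [Ha]. Takenawa extends this method to all dimensions, and obtains recurrences when the relevant divisors close up into a finite set [Ta]. Orbits of contracted hypersurfaces also give the linear lower bounds of [LU]. Here the orbits need not close up. We treat the periodic ones with Theorem 2.1 and the wandering ones with Theorem 3.1.

## 4. Proof of Theorem 1.1

We use induction on the dimension, and fix $H$. By Proposition 3.4, we may assume that the tower is adapted above $K_c$. For $i\ge1$, let $k_i$ be the order of $H$ over $K_i$.

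Let $S_j$ be the set of prime divisors of the pseudo-regular model $V_j$ of $K_j/K_{j-1}$. Its elements have **level** $j$. Put $S=\bigsqcup S_j$ and $\tau Z=f^{-1}Z$. Fix models $X=X_\ell\to\dots\to X_0$ whose successive generic fibers dominate the $V_j$.

### 4.1. Wandering divisors

**Lemma 4.1.** *If $Z\in S_j$ is wandering and $j<\ell$, then $\deg\tau^nZ$ and $\deg\tau^{-n}Z$ have the same order. This holds over each base $K_i$ with $i<j$.*

The logarithmic forms below come from the argument of Jouanolou and Ghys; see [Ca].

*Proof.* We may take $i=0$. On $X_j$, choose infinitely many nonzero numerically trivial divisors, supported on pairwise disjoint finite subsets of the orbit of $Z$. They are the residues of closed logarithmic forms $\omega_a$. In $\Omega_{K_j/K_{j-1}}$ there is, after renumbering, a relation
$$\omega_0=\sum_{a=1}^p\varphi_a\omega_a,$$
with $\omega_1,\dots,\omega_p$ independent. Some $\varphi_a$ has a pole along some $\tau^{n_0}Z$.

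The forms $\sigma^n\omega_a$ are logarithmic. As relative forms, they have no pole along a divisor that dominates a divisor of $X_{j-1}$. So they are sections of a fixed sheaf twisted by $\sum_{|b|\le J}\tau^{n+b}Z$, for a fixed $J$. By Cramer's rule, for all $n\in\mathbf Z$,
$$\deg\tau^{n+n_0}Z\lesssim\deg\sigma^n\langle1,\varphi_1,\dots,\varphi_p\rangle\lesssim\sum_{|b|\le J}\deg\tau^{n+b}Z.$$
We conclude by the induction hypothesis for $K_j/K_0$. ∎

### 4.2. One divisor above each element of $S$

For all but finitely many $Z\in S$, a unique prime divisor of $X$ dominates $Z$, and it has multiplicity one. Call its valuation $\hat Z$. For the remaining $Z$, let $\hat Z$ be any divisorial extension of $\mathrm{ord}_Z$ to $K$.

Call $Z$ **critical** if $f\hat Z\ne\widehat{fZ}$. There are finitely many critical elements. After passing to an iterate, the periodic ones are fixed. On a wandering orbit, we choose the lifts by transport from its two ends, so that the orbit contains at most one critical element. Finally, we blow up so that the nontrivial restrictions of the $\hat Z$ are divisors of the $X_j$.

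The prime divisors of $X$ other than the $\hat Z$ are called **superfluous**. They are finite in number.

**Lemma 4.2.** *If a combination $J$ of superfluous divisors has a movable class, then $J=0$. The same holds on the generic fiber of each $X\to X_i$.*

*Proof.* By induction on $\ell$, $J$ is vertical over $V_1$. Each prime divisor of $V_1$ is dominated by a divisor which is not a component of $J$. A movable class is non-negative on curves that cover a divisor. So the negativity lemma for very exceptional divisors [Bi, §3] gives $J\le0$. As $J$ is pseudo-effective, it vanishes. ∎

Let $M=\mathbf R^{(S)}$. Define $p:\mathrm{Div}(X)_{\mathbf R}\to M$ by $p(G)=\sum\hat Z(G)Z$. Let $M_0$ be the image of the numerically trivial divisors, and let $\mathsf N=M/M_0$. This space is the quotient of $N^1(X)_{\mathbf R}$ by the superfluous classes.

Let $\deg_iZ$ be the degree of $\hat Z$ on the generic fiber of $X\to X_i$. If $Z$ has level $j>i$, this is comparable to the corresponding degree on each $X_{j'}$, $j'\ge j$. Define seminorms on $M$ by
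$$\Big|\sum a_ZZ\Big|_i=\sum_{\mathrm{level}(Z)>i}|a_Z|\deg_iZ.$$

By Lemma 4.2, $p$ is injective on numerically trivial divisors $\Theta$, and the degree of $|\Theta|$ over $K_i$ is $\lesssim|p\Theta|_i$. By the same lemma and compactness, the degree of a movable class is comparable to the norm of its image in $\mathsf N$.

Let $D$ be the generic member of $H$, defined after adjoining $\sigma$-fixed indeterminates to $K_0$. Its components and their iterates are neither critical nor superfluous. So $D_n=\tau^nD$ is the generic member of $H_n$, and
$$\deg H_n\asymp\|[D_n]\|_{\mathsf N}.\tag{4.1}$$

### 4.3. A linear operator

For $Z$ critical, let $j(Z)<\ell$ be the largest $j$ such that $f\hat Z$ and $\widehat{fZ}$ agree on $K_j$. It is at least the level of $Z$. If $\Theta$ is numerically trivial, so is $\sigma\Theta$, and
$$p(\sigma\Theta)=\tau\,p(\Theta)+\sum_{Z\text{ critical}}\partial_Z(p\Theta)\,Z,\qquad\partial_Z(p\Theta)=(f\hat Z-\widehat{fZ})(\Theta).$$
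By (1.2) and the Hahn–Banach theorem, $\partial_Z$ extends to a linear form on $M$ with
$$|\partial_Z(G)|\lesssim|G|_{j(Z)}.\tag{4.2}$$
The operator $T=\tau+\sum\partial_Z(\cdot)Z$ preserves $M_0$, so it acts on $\mathsf N$.

**Lemma 4.3.** *Let $Z$ be critical and fixed, of level $j$. There is a linear form $\lambda_Z$ on $M$ such that*

1. *$\lambda_Z(G)$ differs from the coefficient of $Z$ in $G$ by $O(|G|_j)$;*
2. *$\sum\lambda_Z(T^nG)z^n$ is rational when $G$ is $D$ or a critical element.*

*Proof.* Choose a linear section $\iota$ of $p$ which maps $M_0$ to numerically trivial divisors. The b-divisor $\Psi(G)=\iota TG-\sigma\iota G$ vanishes for $G\in M_0$. So it depends only on $[G]$, which lies in the finite dimensional space $\mathsf N$.

Apply Theorem 2.1 to $K/K_j$ and $v=\mathrm{ord}_Z$, for a basis of $\Psi(\mathsf N)$ and the finitely many $\iota G$ in (2). The resulting valuation $W$ satisfies
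$$W(\iota T^nG)=W(\sigma^n\iota G)+\sum_{a<n}W\big(\sigma^a\Psi(T^{n-1-a}G)\big).$$
Hence this sequence has a rational generating series.

By (1.2), $(W-\hat Z)\circ\iota$ is $O(|\cdot|_j)$ on $M_0$. Extend it to a form $\mu$ on $M$ with the same bound, and set $\lambda_Z=\hat Z\circ\iota+\mu$. This gives (1). The difference $\lambda_Z-W\circ\iota$ factors through $\mathsf N$, which gives (2). ∎

By (1), the matrix $(\lambda_Z(Z'))$, indexed by the fixed critical elements, is unitriangular. So there are unique real numbers $a_Z(n)$ such that the elements
$$G_0=D+\sum a_Z(0)Z,\qquad G_{n+1}=TG_n+\sum a_Z(n+1)Z$$
are killed by all the $\lambda_Z$. The sums are over the fixed critical elements.

By (2), the generating series of the $a_Z$ solve a linear system over $\mathbf R(z)$ which is invertible at $z=0$. Thus **the classes $[G_n]\in\mathsf N$ satisfy a linear recurrence.**

### 4.4. The error term

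By construction,
$$G_n=D_n+\sum_{Z\text{ wandering}}\ \sum_{m<n}\partial_Z(G_m)\,\tau^{n-1-m}Z+\sum_{Z\text{ fixed}}y_Z(n)\,Z,\tag{4.3}$$
where $Z$ runs over critical elements. By Lemma 4.3(1), $|y_Z(n)|\lesssim|G_n|_{\mathrm{level}(Z)}$.

Let $Z$ be wandering and critical, and set $j=j(Z)$. Then $j\ge c$. Otherwise, infinitely many divisors of $X_c$, at one end of the orbit, would be contracted by iterates of $f$.

So $K_{j+1}/K_j$ is linear, and the restriction of $\hat Z$ to $K_j$ is essential for it. If $k_j\ne-\infty$, this step is minimal. For $i<\mathrm{level}(Z)$, let $e_i(Z)$ be the order of $\deg_i\tau^{\pm n}Z$ given by Lemma 4.1. Theorem 3.1, with $F_0=K_i$, yields
$$\sum_{n\le2N}\deg_{K/K_i}H_n\gtrsim N^{k_j+e_i(Z)+2}.\tag{4.4}$$
In particular $k_j+e_i(Z)+1\le k_i$ if $i\ge1$.

We now prove $|G_n|_i\lesssim n^{k_i}$ for $i\ge1$, by descending induction on $i$, with $n^{-\infty}=0$. Only elements of level $>i$ contribute in (4.3). A fixed element contributes $O(n^{k_{i+1}})$. By (4.2), a wandering one contributes $O(n^{k_j+e_i(Z)+1})$. Both bounds are $O(n^{k_i})$, and so is $|D_n|_i$.

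For $i=0$, the same computation gives
$$|G_n-D_n|_0\lesssim n^{\kappa},\qquad\kappa=\max\Big(k_1,\ \max_{Z\text{ wandering}}\big(k_{j(Z)}+e_0(Z)+1\big)\Big).$$
With (4.1), we obtain
$$\deg H_n+n^\kappa\asymp\|[G_n]\|+n^\kappa.$$
By (4.4) and the definition of $k_1$, we also have $\sum_{n\le N}\deg H_n\gtrsim N^{\kappa+1}$.

The sequence $[G_n]$ is linear recurrent and subexponential. So its norm either decays exponentially, in which case we set $\kappa'=-\infty$, or has an order $\kappa'\in\mathbf N$. Therefore $\deg H_n$ has order $\max(\kappa,\kappa')$.

### 4.5. The inverse

The same proof applies to $\sigma^{-1}$. It remains to compare the two orders.

The ratios of all the $H_n$, $n\in\mathbf Z$, generate an invariant field, and finitely many $H_n$ suffice. So we may work in that field, of dimension $d$, and take $H$ very ample.

Set $L_N=\sum_{0\le n<N}H_n$, a nef and big divisor on a suitable model. Its volume is polynomially bounded in $N$. Hence $(L_{2N})^d\le C(L_N)^d$ for infinitely many $N$. Since $(L_N+\sigma^{-N}L_N)^d=(L_{2N})^d$, Siu's inequality [La, §2.2] shows that $CL_N-\sigma^{-N}L_N$ is pseudo-effective for these $N$.

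Taking degrees, the order for $\sigma^{-1}$ is at most the order for $\sigma$. By symmetry they are equal. This completes the proof of Theorem 1.1. ∎

### 4.6. Examples and a question

**Example 4.4.** A discrete Painlevé equation translates its parameter and induces isomorphisms between Sakai's surfaces [Sa]. It is a confined tower of two pseudo-regular steps. The time part of a Lax pair, with rational coefficients, adds linear steps. So does a tau function, defined by $\tau_{n+1}\tau_{n-1}=\varphi_n\tau_n^2$.

More generally, let $g$ be any confined tower of zero entropy. The Main Theorem applies to
$$(x,u_1,\dots,u_r)\mapsto\big(g(x),\ M_1(x)u_1,\ \dots,\ M_r(x,u_1,\dots,u_{r-1})u_r\big),$$
for $u_i\in\mathbb P^{m_i}$ and arbitrary rational maps $M_i$ with values in $\mathsf{PGL}_{m_i+1}$.

**Question.** Can a pseudo-regular step with unbounded polynomial growth have non-confined moduli, and is the exponent then still an integer? Section 3.4 does not apply to such a step, because it needs an invariant ample bundle on the fibers.
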